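\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title[A short proof of Asashiba's realization]
{A short proof of Asashiba's realization of simple Lie algebras}
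\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asashiba proved that the complex simple Lie algebra of a simply-laced
type $\Delta$ is an explicit quotient of the degenerate composition Lie
algebra of a domestic canonical algebra of type $\Delta$. We derive this
theorem from two bracket formulas and the Jacobi identity, without using
Hall polynomials. We also recover his description of the root spaces by
indecomposable modules. The proofs work over every finite field.
\end{abstract}

\maketitle

\section*{\textbf{Introduction}}

Let $A$ be a domestic canonical algebra of Dynkin type $\Delta$ over a
finite field $k$. For a finite extension $K$ of $k$, counting submodules
modulo $|K|-1$ defines a Lie bracket on the span of the indecomposable
$A\otimes_kK$-modules. Taking all $K$ at once, the simple modules generate
a complex Lie algebra $L$, which is graded by dimension vectors. Let
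$\delta$ be the dimension vector with all entries $1$, and let $I$ be the
ideal of $L$ that identifies each simple module $S$ with the
indecomposable module of dimension vector $\udim S+\delta$.

Ringel \cite{Ri-poly} obtained the positive part of the simple Lie algebra
$\g(\Delta)$ from a Hall algebra, and Peng and Xiao \cite{PX} obtained all
of $\g(\Delta)$ from a root category. Asashiba found realizations in which
the Cartan subalgebra also comes from modules, first for tame hereditary
algebras \cite{As04} and then for canonical algebras: the main theorem of
\cite{As08} is that $L/I\cong\g(\Delta)$, with explicit Chevalley
generators. His proof, the only one we know, checks the Serre relations
case by case, and it draws on Hall polynomials for Dynkin quivers, for
cyclic quivers and for preinjective modules. To describe the root spaces
he uses in addition Gabriel--Roiter submodules and the normal forms of
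Kussin and Meltzer.

Here we show that much less is needed. Once the generators are
constructed, we use just two bracket formulas, Lemma \ref{lem:comm} and
Proposition \ref{prp:string}. The second says that the would-be Cartan
elements act correctly on the generators of $L/I$. Since they act by
derivations, they act correctly everywhere, and the other Serre relations
hold for reasons of degree. Surjectivity comes from undoing brackets one
at a time. The main point, that $L/I\ne0$, is an induction with the Jacobi
identity (Proposition \ref{prp:key}). The hypotheses of \cite{As08} that
$|k|\ge3$, and that $\operatorname{char}k\ne2$ in type $E_8$, become
unnecessary.

We quote three classical results, all of which are also used in
\cite{As08}: Serre's presentation, Ringel's construction of the Lie
bracket, and Ringel's description of the modules over $A$. No result of
\cite{As08} is assumed, but several ingredients originate there: the
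formula for the Cartan elements, the commutation of modules with radical
dimension vectors, special cases of Proposition \ref{prp:string}, and the
idea of detecting $L/I\ne0$ from the coefficients along a $\delta$-string.
Similar Hall numbers are computed in \cite{FMV} and \cite{CB}. The use of
the quadratic form to make brackets vanish is standard; see \cite{As08}
and \cite{Ko}. We are guided by the evaluation map from a loop algebra onto
$\g(\Delta)$, as in \cite{As04}, although no loop algebra occurs in the
proofs. The counting argument of Lemma \ref{lem:const}, needed only for
the root spaces, is Ringel's \cite{Ri-Hall}.

Sections 1 and 2 contain the definitions and the quoted results. The
theorems are stated in Sect.~3. In Sect.~4 we establish the two bracket
formulas and carry out the induction. The main theorem is proved in
Sect.~5 and the theorem on root spaces in Sect.~6. The last section
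illustrates the formulas in type $D_4$.

\section{\textbf{Preliminaries}}

\subsection{Notation}

We fix a finite field $k$, and $\Omega$ denotes the set of its finite
extensions in an algebraic closure. We write $V^K:=V\otimes_kK$ for a
$k$-space $V$, and $G^{\C}:=G\otimes_{\Z}\C$ for an abelian group $G$.
Modules are finite-dimensional. If an algebra is given by a quiver
$Q=(Q_0,Q_1,t,h)$ with relations, then $S_x$ is the simple module at
$x\in Q_0$ and $e_x\in\Z^{Q_0}$ is its dimension vector. We order
$\Z^{Q_0}$ componentwise.

\subsection{Simple Lie algebras}

Let $\Delta$ be a simply-laced Dynkin graph with vertex set $\Delta_0$ and
Cartan matrix $(a_{xy})$. By Serre's theorem \cite[18.3]{Hu}, the complex
simple Lie algebra $\g(\Delta)$ is presented by generators $E_x,F_x,H_x$
($x\in\Delta_0$) and the relations $[E_x,F_x]=H_x$ and
\begin{gather}
[H_x,H_y]=0,\qquad[H_x,E_y]=a_{xy}E_y,\qquad[H_x,F_y]=-a_{xy}F_y,
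\label{eq:S1}\\
[E_x,F_y]=(\ad E_x)^{1-a_{xy}}E_y=(\ad F_x)^{1-a_{xy}}F_y=0\quad(x\ne y).
\label{eq:S2}
\end{gather}

\subsection{Composition Lie algebras}

Let $A$ be a finite-dimensional $k$-algebra given by a quiver $Q$ with
relations, and let $K\in\Omega$. For $A^K$-modules $X,Y,Z$, the \emph{Hall
number} $F^Z_{XY}$ counts the submodules $U\subseteq Z$ with $U\cong Y$
and $Z/U\cong X$. Consider the free $\Z/(|K|-1)$-module with a basis
$(u_X)$ indexed by the isoclasses of indecomposable $A^K$-modules. By
\cite[Proposition 3]{Ri-Lie} it is a Lie algebra under
\[
[u_X,u_Y]=\sum_Z(F^Z_{XY}-F^Z_{YX})\,u_Z .
\]
Let $\Pi$ be the product of these Lie algebras over all $K\in\Omega$. It
is a Lie algebra over $R:=\prod_K\Z/(|K|-1)$. As $\Omega$ is infinite,
$\Z$ embeds in $R$, so $1\ne0$ in $R^{\C}$. Let $\Pi_v$ consist of the
elements that involve only modules of dimension vector $v$. Then
$[\Pi_v,\Pi_w]\subseteq\Pi_{v+w}$.

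\begin{defn}
The \emph{degenerate composition Lie algebra} $L(A)_1$ is the Lie subring
of $\Pi$ generated by the elements $\bu_x:=(u_{S_x^K})_K$, $x\in Q_0$. We
put $L:=L(A)_1^{\C}\subseteq\Pi^{\C}$. Thus $L=\bigoplus_vL_v$ with
$L_v:=L\cap\Pi_v^{\C}$.
\end{defn}

\section{\textbf{Canonical algebras}}

\subsection{The quiver and its quadratic form}

From now on $Q$ is the union of $r\in\{2,3\}$ \emph{arms}
\[
1=x_{i1}\xleftarrow{\ \alpha_{i1}\ }x_{i2}\xleftarrow{\ \alpha_{i2}\ }
\cdots\xleftarrow{\ \alpha_{ip(i)}\ }x_{i,p(i)+1}=\infty
\qquad(1\le i\le r),
\]
where $p(1)\ge\dots\ge p(r)\ge1$. Vertices other than $1$ and $\infty$ are
called \emph{inner}. For $r=2$ let $A:=kQ$. For $r=3$ let $A$ be $kQ$
modulo the relation $\sum_i\alpha_{i1}\cdots\alpha_{ip(i)}=0$, and require
$(p(1),p(2),p(3))$ to be $(d,2,2)$ with $d\ge2$ or $(d,3,2)$ with
$3\le d\le5$. Deleting $\infty$ from $Q$ leaves a Dynkin graph $\Delta$,
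and $A$ is called a \emph{domestic canonical algebra of type} $\Delta$.

Put $\delta:=(1,\dots,1)$, $\rank v:=v_1-v_\infty$ and
$\partial_\alpha v:=v_{h(\alpha)}-v_{t(\alpha)}$ for $\alpha\in Q_1$. The
rank of a module is that of its dimension vector. The Euler quadratic form
of $A$ is
\[
\chi(v)=\sum_{x\in Q_0}v_x^2-\sum_{\alpha\in Q_1}v_{t(\alpha)}v_{h(\alpha)}
+(r-2)v_1v_\infty .
\]
Expanding the squares shows that $2\chi(v)=(v,v)$, where
\begin{equation}\label{eq:form}
(v,w):=\sum_{\alpha\in Q_1}\partial_\alpha v\,\partial_\alpha w
+(2-r)\rank v\,\rank w .
\end{equation}
We have $(\delta,-)=0$, and $(e_x,e_y)=a_{xy}$ for $x,y\in\Delta_0$. So
$\chi\ge0$, and $\chi$ vanishes exactly on $\Z\delta$. A \emph{root} is a
vector $v$ with $\chi(v)=1$. If we identify the $e_x$ ($x\in\Delta_0$)
with the simple roots of $\g(\Delta)$, then $v$ is a root if and only if
$\deg v:=v-v_\infty\delta$ is a root of $\g(\Delta)$.

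Reversing the arms identifies $A$ with $A^{\mathrm{op}}$. This gives a
duality $D$ on $A^K$-modules that commutes with field extension,
interchanges the vertices $1$ and $\infty$, and satisfies
$F^{DZ}_{DY,DX}=F^Z_{XY}$.

\subsection{Indecomposable modules}

The following is Ringel's structure theorem; see \cite[3.7, 4.3]{Ri84},
and \cite{Ri-can} for base fields that are not algebraically closed. A
module is \emph{regular} if its indecomposable summands have rank $0$.

\begin{thm}\label{thm:Ringel}
For each $K\in\Omega$ the following hold for $A^K$-modules.
\begin{enumerate}
\item The dimension vector of an indecomposable module is a root or lies
in $\Z\delta$. Each positive root belongs to exactly one indecomposable
module, up to isomorphism.
\item The regular modules form an exact abelian subcategory, which is a
direct sum of categories called tubes. A tube has simple objects $Y_i$
$(i\in\Z/p)$ for some period $p\ge1$. Its indecomposable objects are
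uniserial, and for each $i$ and $l\ge1$ there is exactly one, $Y_i[l]$,
with factors $Y_i,\dots,Y_{i+l-1}$ from top to bottom.

The tubes of period $>1$ correspond to the arms that have inner vertices.
The simple objects of such a tube are the $S_x^K$ for the inner vertices
$x$ of the arm and one further module, and their dimension vectors add up
to $\delta$. In the other tubes all dimension vectors lie in $\Z\delta$.
\item If $X,Y$ are indecomposable and $\sgn\rank X<\sgn\rank Y$, then
$\Hom(X,Y)=0$.
\end{enumerate}
\end{thm}

By (2), $\udim Y_i[l]\in\Z\delta$ if and only if $p\mid l$. By (1),
$L_v=0$ whenever $\chi(v)>1$. For roots $v,w$ we have
$\chi(v+w)=2+(v,w)$, and hence
\begin{equation}\label{eq:van}
[L_v,L_w]=0\quad\text{if $v,w$ are roots with $(v,w)\ge0$.}
\end{equation}

For a positive root $v$, let $M(v)$ be the indecomposable $A$-module of
dimension vector $v$. The residue field of $\End M(v)$ lifts to a subfield
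containing $k$, so its degree over $k$ divides every entry of $v$. This
degree is $1$ because $\chi(v)=1$. Hence every $M(v)^K$ is indecomposable,
and $\Pi_v$ is the free $R$-module on
\[
\bu(v):=(u_{M(v)^K})_{K\in\Omega}.
\]
This element is written $\bu_{m(v)}$ in \cite{As08}.

\begin{lem}\label{lem:thin}
Let $v$ be a root with $0<v<\delta$. Its support can be ordered as
$x_1,\dots,x_l$ so that each $e_{x_1}+\dots+e_{x_j}$ is a root and
\[
\bu(v)=\pm(\ad\bu_{x_l})\cdots(\ad\bu_{x_2})\,\bu_{x_1}.
\]
For $v=\delta-e_1$ we may take $x_1=\infty$.
\end{lem}

\begin{proof}
Let $M:=M(v)$ and $l>1$. The arrows that do not vanish on $M$ make its
support a connected quiver $G$. There is a source or sink $x$ of $G$ whose
removal leaves $G$ connected. Indeed, take a leaf if there is one;
otherwise $G$ is a union of entire arms, and we take $x=\infty$. The
restriction $N$ of $M$ to the remaining vertices is an indecomposable
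submodule or factor module. So $v-e_x$ is a root and $N\cong M(v-e_x)$. A
submodule of $M^K$ is determined by its support, whence
$[\bu_x,\bu(v-e_x)]$ equals $\bu(v)$ if $x$ is a source and $-\bu(v)$ if
$x$ is a sink. Now use induction. For $v=\delta-e_1$ every $G$ that occurs
is a tree, so we can always remove a leaf other than $\infty$.
\end{proof}

\subsection{Modules of dimension vector $\delta$}\label{sub:delta}

Let $\mathcal X_K$ be the set of isoclasses of indecomposable
$A^K$-modules of dimension vector $\delta$. On a module of dimension
vector $\delta$ the arrows act by scalars; let $c_i$ be their product
along the $i$th arm. The module is indecomposable if and only if the
non-vanishing arrows connect $Q_0$, that is, some $c_i$ is nonzero and no
arm has two vanishing arrows. Since $c_1+c_2+c_3=0$ when $r=3$, this means
that at most one arrow vanishes. Rescaling the bases shows that the
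isoclass is given by the point $(c_1:c_2)$ of the projective line over $K$
together with the vanishing arrow, if any.

Thus $\mathcal X_K$ consists of one module $X_\alpha$ for each arrow
$\alpha$, on which $\alpha$ vanishes, and of $|K|+1-r$ modules on which no
arrow vanishes. Define a linear form for each $X\in\mathcal X_K$ by
\[
\lambda_X:=\begin{cases}\partial_\alpha&\text{if }X=X_\alpha,\\
\rank&\text{if no arrow vanishes on }X.\end{cases}
\]
Then \eqref{eq:form} becomes
\begin{equation}\label{eq:squares}
\sum_{X\in\mathcal X_K}\lambda_X(v)\lambda_X(w)\equiv(v,w)\pmod{|K|-1}.
\end{equation}
Note that $\lambda_X(e_1)=1$ if no arrow $\alpha_{ij}$ with $j\ge2$
vanishes on $X$, and $\lambda_X(e_1)=0$ otherwise. Also
$\lambda_{DX}(e_\infty)=-\lambda_X(e_1)$.

\section{\textbf{The realization}}

\subsection{Main results}

\begin{notation}
For $x\in Q_0$ put
\[
\bu'_x:=\bu(e_x+\delta),\quad
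f_x:=\begin{cases}\bu(\delta-e_x)&\text{if $x$ is inner},\\
-\bu(\delta-e_x)&\text{if }x\in\{1,\infty\},\end{cases}\quad
h_x:=[\bu_x,f_x].
\]
By Lemma \ref{lem:thin}, $f_x$ and $h_x$ lie in $L(A)_1$.
\end{notation}

\begin{rem}
Proposition \ref{prp:string} will give $[h_x,\bu_y]=(e_x,e_y)\bu'_y$.
Hence $2\bu'_y\in L(A)_1$. If $\Delta\ne A_1$, then even
$\bu'_y\in L(A)_1$, because $(e_x,e_y)=-1$ for some $x\in Q_0$.
\end{rem}

\begin{defn}
Let $I(A)$ be the ideal generated by the elements $\bu'_x-\bu_x$
($x\in Q_0$) in $L(A)_1$, or in $L(A)_1\otimes\Z[\frac12]$ if
$\Delta=A_1$. Then $I:=I(A)^{\C}$ is the ideal of $L$ with the same
generators. We denote the cosets of $\bu_x,f_x,h_x$ in $L/I$ by
$\varepsilon_x,\zeta_x,\eta_x$.
\end{defn}

\begin{thm}[{\cite[Theorem 4.4]{As08}}]\label{thm:main}
Let $A$ be a domestic canonical algebra of type $\Delta$ over any finite
field. The assignments $E_x\mapsto\varepsilon_x$, $F_x\mapsto\zeta_x$,
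$H_x\mapsto\eta_x$ $(x\in\Delta_0)$ define an isomorphism
\[
\phi\colon\g(\Delta)\longrightarrow L(A)_1^{\C}/I(A)^{\C}.
\]
\end{thm}

\begin{thm}[{\cite[Proposition 4.8, Theorem 4.9]{As08}}]\label{thm:roots}
For every positive root $v$ the element $\bu(v)$ lies in $L$, and its
coset is a basis of $\phi(\g(\Delta)_{\deg v})$.
\end{thm}

\subsection{The Cartan elements}

\begin{lem}\label{lem:h}
For each $x\in Q_0$ we have
$h_x=\bigl(\sum_{X\in\mathcal X_K}\lambda_X(e_x)\,u_X\bigr)_{K\in\Omega}$.
\end{lem}

\begin{proof}
Let $X\in\mathcal X_K$. Its submodules are determined by their supports,
so the Hall numbers involved are $0$ or $1$.

Let $x$ be inner, say $h(\alpha)=x=t(\beta)$. Then $S_x^K$ is a factor
module of $X$ exactly when $X=X_\alpha$, and a submodule exactly when
$X=X_\beta$. The corresponding kernel or cokernel is indecomposable, hence
is $M(\delta-e_x)^K$. So the $K$-component of $h_x$ is
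$u_{X_\alpha}-u_{X_\beta}$, as claimed.

The module $S_1^K$ is always a submodule of $X$ and never a factor module.
Since $Q\setminus\{1\}$ is a tree, $X/S_1^K$ is indecomposable exactly
when $\lambda_X(e_1)=1$. This settles $x=1$, and $x=\infty$ is dual.
\end{proof}

\section{\textbf{Preparations for the proof}}

\subsection{Two bracket formulas}

\begin{lem}\label{lem:comm}
If $v,w\in\Z\delta$, then $[L_v,L_w]=0$.
\end{lem}

\begin{proof}
Let $X,Y,Z$ be indecomposable $A^K$-modules with dimension vectors in
$\Z\delta$, and suppose that $F^Z_{XY}\ne0$. Then they lie in one tube,
say $X=Y_i[a]$, $Y=Y_{i+a}[b]$ and $Z=Y_i[a+b]$. The period divides $a$
and $b$, and $Z$ is uniserial in the tube, so $F^Z_{XY}=F^Z_{YX}=1$. By
symmetry $F^Z_{XY}=F^Z_{YX}$ in all cases.
\end{proof}

\begin{prop}\label{prp:string}
For all $x,y\in Q_0$ and $m\ge0$ we have, in $\Pi$,
\[
[h_x,\bu(e_y+m\delta)]=(e_x,e_y)\,\bu(e_y+(m+1)\delta).
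\]
\end{prop}

\begin{proof}
Fix $K$ and put $M_m:=M(e_y+m\delta)^K$. By Lemma \ref{lem:h} and
\eqref{eq:squares} it suffices to show that
\begin{equation}\label{eq:F}
F^{M_{m+1}}_{X,M_m}-F^{M_{m+1}}_{M_m,X}=\lambda_X(e_y)
\qquad(X\in\mathcal X_K).
\end{equation}

Let $y$ be inner, say $h(\alpha)=y=t(\beta)$. Then $M_m=S_y^K[mp+1]$ in
the tube of $S_y^K$, where $p$ is the period. So $M_{m+1}$ has exactly one
submodule isomorphic to $M_m$. The quotient is in $\mathcal X_K$ and maps
onto $S_y^K$, so it is $X_\alpha$. Likewise $M_{m+1}$ has exactly one
submodule with quotient $M_m$. This submodule is in $\mathcal X_K$ and
contains $S_y^K$, so it is $X_\beta$. This proves \eqref{eq:F}.

Let $y=1$. Write $V_m$ for the space of forms of degree $m$ in $K[s,t]$,
with $V_m=0$ for $m<0$. Let $P_m$ be the module with $V_m$ at the vertex
$1$ and $V_{m-1}$ elsewhere, on which $\alpha_{11},\alpha_{21}$ (and
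$\alpha_{31}$) multiply by $s,t$ (and $-s-t$) and the other arrows are
identities. As for the Kronecker quiver,
\[
\Hom(P_m,P_l)=V_{l-m},
\]
acting by multiplication. Indeed, a homomorphism is determined by its
component $g\colon V_m\to V_l$, which satisfies $t\,g(sb)=s\,g(tb)$ for
$b\in V_{m-1}$. So $g$ is multiplication by a rational function, whose
denominator divides both $s^m$ and $t^m$.

In particular $P_m\cong M_m$, and the second Hall number in \eqref{eq:F}
is $0$. The submodules of $P_{m+1}$ isomorphic to $P_m$ are the
$\ell P_m$, one for each nonzero $\ell\in V_1$ up to scalars. Evaluation
at the zero $(c_1:c_2)$ of $\ell$ identifies $P_{m+1}/\ell P_m$ with the
module of dimension vector $\delta$ on which $\alpha_{i1}$ acts by $c_i$
and the other arrows act by $1$. By Sect.~\ref{sub:delta} these quotients
run once through the $X\in\mathcal X_K$ with $\lambda_X(e_1)=1$. This
proves \eqref{eq:F} for $y=1$, and $y=\infty$ is dual.
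\end{proof}

\subsection{Compatible pairs}

No further modules are needed for Theorem \ref{thm:main}. The following
definition is modelled on the pairs $(a,ta)$ in a loop algebra
$\g[t,t^{-1}]$.

\begin{defn}
A pair $(a,a')\in L_v\times L_{v+\delta}$ is \emph{compatible} if, for all
$x\in Q_0$,
\begin{align}
[h_x,a]&=(e_x,v)\,a',\tag{A}\\
[\bu'_x,a]&=[\bu_x,a'].\tag{B}
\end{align}
\end{defn}

\begin{prop}\label{prp:key}
Let $y\in Q_0$. The pair $(\bu_y,\bu'_y)$ is compatible. If $(a,a')$ is
compatible, then so is $([\bu_y,a],[\bu_y,a'])$.
\end{prop}

\begin{proof}
If $(a,a')\in L_v\times L_{v+\delta}$ satisfies (A), then Proposition
\ref{prp:string} gives
\begin{equation}\label{eq:Leib}
[h_x,[\bu_y,a]]=(e_x,e_y)[\bu'_y,a]+(e_x,v)[\bu_y,a']
\qquad(x,y\in Q_0).
\end{equation}

\emph{Step 1. If $v\notin\Z\delta$, then \textup{(A)} implies
\textup{(B)}.} We may assume that $v$ is a root, since otherwise $a=a'=0$.
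Then $(e_x,v)\ge-2$.

If $(e_x,v)\ge0$, both sides of (B) vanish by \eqref{eq:van}.

If $(e_x,v)=-2$, then $v+e_x\in\Z\delta$, so $[h_x,[\bu_x,a]]=0$ by Lemma
\ref{lem:comm}. Now \eqref{eq:Leib} with $y=x$ gives (B).

If $(e_x,v)=-1$, then $[f_x,a]=0$ and $[\bu_x,[\bu_x,a]]=0$ by
\eqref{eq:van}. Applying $\ad f_x$ to the second equation we get
\[
[h_x,[\bu_x,a]]=-[\bu_x,[h_x,a]]=[\bu_x,a'].
\]
By \eqref{eq:Leib} the left side is $2[\bu'_x,a]-[\bu_x,a']$, and (B)
follows.

The pair $(\bu_y,\bu'_y)$ satisfies (A) by Proposition \ref{prp:string},
so it is compatible.

\emph{Step 2.} Let $(a,a')\in L_v\times L_{v+\delta}$ be compatible, and
put
\[
b:=[\bu_y,a],\qquad b':=[\bu_y,a']=[\bu'_y,a].
\]
Then \eqref{eq:Leib} is condition (A) for $(b,b')$. By Step 1 it remains
to check (B) when $v+e_y\in\Z\delta$. In that case $v$ is a root and
$(e_x,v)=-(e_x,e_y)$. If $(e_x,e_y)\ge0$, then $\bu_x$ and $\bu'_x$
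commute with $\bu_y$ by \eqref{eq:van}, and
\[
[\bu'_x,b]=[\bu_y,[\bu'_x,a]]=[\bu_y,[\bu_x,a']]=[\bu_x,b'].
\]
Otherwise they commute with $a$, and (B) for $(\bu_y,\bu'_y)$ gives
\[
[\bu'_x,b]=[[\bu'_x,\bu_y],a]=[[\bu_x,\bu'_y],a]=[\bu_x,b'].\qedhere
\]
\end{proof}

\section{\textbf{Proof of Main Theorem}}

\subsection{Existence of $\phi$}

Let $x\in Q_0$. Proposition \ref{prp:string} gives
$[h_x,\bu_y]\equiv(e_x,e_y)\bu_y\pmod I$. Since $\ad h_x$ is a derivation
and the $\bu_y$ generate $L$, it follows that
\begin{equation}\label{eq:weight}
[h_x,a]\equiv(e_x,v)\,a\pmod I\qquad\text{for all $v$ and all }a\in L_v.
\end{equation}
Taking $a=h_y,\bu_y,f_y$ yields the relations \eqref{eq:S1}. For $x\ne y$
in $\Delta_0$, the elements
\[
[\bu_x,f_y],\qquad(\ad\bu_x)^{1-a_{xy}}\bu_y,\qquad(\ad f_x)^{1-a_{xy}}f_y
\]
each lie in some $L_v$ with $\chi(v)=2-a_{xy}>1$, so they vanish. This
yields \eqref{eq:S2}. Hence the homomorphism $\phi$ exists.

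\subsection{Injectivity of $\phi$}

As $\g(\Delta)$ is simple, we need only show that $\bu_1\notin I$.
Consider the $R$-linear map $\bigoplus_v\Pi_v\to R$ that sends every
$\bu(e_1+m\delta)$ to $1$ and vanishes on $\Pi_v$ for
$v\notin e_1+\Z\delta$. It induces a linear map $\psi\colon L\to R^{\C}$
with $\psi(\bu_1)=1\ne0$.

The ideal $I$ is spanned by the elements
$(\ad\bu_{y_1})\cdots(\ad\bu_{y_l})(\bu'_x-\bu_x)$ with $l\ge0$. By
Proposition \ref{prp:key}, each of them equals $a'-a$ for a compatible
pair $(a,a')\in L_v\times L_{v+\delta}$. If $v\notin e_1+\Z\delta$, then
$\psi(a)=\psi(a')=0$. If $v\in e_1+\Z\delta$, then
\[
2\psi(a')=\psi([h_1,a])=2\psi(a),
\]
first by (A) and then by Proposition \ref{prp:string}. So $\psi(I)=0$, and
$\bu_1\notin I$.

\subsection{Surjectivity of $\phi$}\label{sub:surj}

Let $x\in Q_0$, let $w$ and $w+e_x$ be roots, and let $a\in L_w$. Then
$(e_x,w)=-1$, so $[f_x,a]=0$ by \eqref{eq:van}. Hence \eqref{eq:weight}
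gives
\begin{equation}\label{eq:undo}
[f_x,[\bu_x,a]]=-[h_x,a]\equiv a\pmod I.
\end{equation}
By Lemma \ref{lem:thin} we have
$f_1=\pm(\ad\bu_{x_l})\cdots(\ad\bu_{x_2})\bu_\infty$, where
$x_2,\dots,x_l\in\Delta_0$ and all intermediate degrees are roots.
Removing the brackets one at a time with \eqref{eq:undo}, we obtain
\[
\varepsilon_\infty=\pm(\ad\zeta_{x_2})\cdots(\ad\zeta_{x_l})\,\zeta_1
\in\im\phi .
\]
So $\im\phi$ contains all the generators $\varepsilon_x$ ($x\in Q_0$) of
$L/I$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{\textbf{Root spaces}}

\subsection{Independence of the field}

\begin{lem}\label{lem:const}
If $w$ and $v=w+e_x$ are positive roots, then $[\bu_x,\bu(w)]=c\,\bu(v)$
in $\Pi^{\C}$ for some $c\in\Q$.
\end{lem}

\begin{proof}
The ranks of $M:=M(v)$ and $N:=M(w)$ differ by at most $1$, so by duality
we may assume that both are nonnegative. Let $\mathcal C_K$ be the class
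of $A^K$-modules whose indecomposable summands have positive rank or lie
in tubes of period $>1$. By Theorem \ref{thm:Ringel}(2),(3) it is closed
under submodules, and $M,N\in\mathcal C_k$.

The functor $X\mapsto X^K$ induces a bijection between the isoclasses of
$\mathcal C_k$ and of $\mathcal C_K$. We know this for the
indecomposables whose dimension vectors are roots. Any other
indecomposable is some $Y_i[l]$ with $p\mid l$ and $p>1$. It is the kernel
of every epimorphism $Y_{i-1}[l+1]\to Y_{i-1}$, and both of these modules
belong to roots. So the claim follows from the exactness of the functor.

For $X,Y\in\mathcal C_k$, let $\sigma_{XY}(K)$ count the submodules of
$Y^K$ isomorphic to $X^K$, and let $\pi_{XY}(K)$ count the epimorphisms
$X^K\to Y^K$. Sorting homomorphisms by their images gives
\[
|K|^{\dim\Hom(X,Y)}=\sum_U\pi_{XU}(K)\,\sigma_{UY}(K),
\]
where $U$ runs over the isoclasses in $\mathcal C_k$ of dimension at most
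$\min(\dim X,\dim Y)$. We show by induction on $\dim X+\dim Y$ that
$\sigma_{XY}$ and $\pi_{XY}$ are rational functions of $|K|$ over $\Q$. If
$\dim X\ge\dim Y$, then $\sigma_{XY}$ is constant and the term $U=Y$ is
$\pi_{XY}$. If $\dim X<\dim Y$, then $\pi_{XY}=0$ and the term $U=X$ is
$\pi_{XX}\sigma_{XY}$, where $\pi_{XX}$ is nowhere zero and is covered by
the induction hypothesis. In both cases the other nonzero terms have
$\dim U<\min(\dim X,\dim Y)$, so they are covered too, and we can solve
for the unknown function.

The coefficient of $u_{M^K}$ in $[u_{S_x^K},u_{N^K}]$ is the integer
$\sigma_{NM}-\pi_{MN}/\pi_{NN}$. It therefore equals $g(|K|)$ for some
$g\in\Q(T)$. A rational function over $\Q$ with integer values at
infinitely many integers is a polynomial. Choose $d\ge1$ with
$dg\in\Z[T]$. Then $dg(|K|)\equiv dg(1)\pmod{|K|-1}$ for all $K$, so we
can take $c:=g(1)$.
\end{proof}

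\subsection{Proof of Theorem \ref{thm:roots}}

By \eqref{eq:weight} and Theorem \ref{thm:main}, the image of $L_v$ in
$L/I$ is contained in the line $\phi(\g(\Delta)_{\deg v})$. So it suffices
to prove that $\bu(v)\in L\setminus I$. We use induction on $v$.

Suppose that $v=e_x+m\delta$. Then Proposition \ref{prp:string} gives
$\bu(v)=2^{-m}(\ad h_x)^m\bu_x\in L$, and its coset is $\varepsilon_x$ by
\eqref{eq:weight}. For $x\in\Delta_0$ this is $\phi(E_x)\ne0$. Also
$\varepsilon_\infty\ne0$, because $\zeta_1=\phi(F_1)$ is an iterated
bracket involving $\varepsilon_\infty$ (Sect.~\ref{sub:surj}).

Suppose that $v$ is not of this form. Since $\sum_xv_x(e_x,v)=2$, there is
an $x$ with $v_x>0$ and $(e_x,v)>0$. Then $w:=v-e_x$ satisfies
$0<\chi(w)=2-(e_x,v)$, so it is a positive root. By induction
$\bu(w)\in L\setminus I$, and by \eqref{eq:undo} also
$[\bu_x,\bu(w)]\in L\setminus I$. This element is $c\,\bu(v)$ by Lemma
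\ref{lem:const}. Hence $c\ne0$ and $\bu(v)\in L\setminus I$.\qed

\section{\textbf{Example}}

Let $\Delta=D_4$, so that there are three arms with one inner vertex $y_i$
each. Let $W$ be the sum of the $u_X$ over the $|K|-2$ modules
$X\in\mathcal X_K$ with no vanishing arrow, and write $u_{ij}$ for
$u_{X_{\alpha_{ij}}}$. The $K$-components of $h_1$, $h_{y_i}$ and
$h_\infty$ are
\[
W+u_{11}+u_{21}+u_{31},\qquad u_{i2}-u_{i1},\qquad
-W-u_{12}-u_{22}-u_{32}.
\]
By \eqref{eq:F}, the coefficient of $\bu'_1$ in $[h_1,\bu_1]$ is
$|K|+1\equiv2$, and that of $\bu'_\infty$ in $[h_1,\bu_\infty]$ is
$2-|K|\equiv1=(e_1,e_\infty)$. The proof of Lemma \ref{lem:thin} gives
$f_1=[\bu_{y_3},[\bu_{y_2},[\bu_{y_1},\bu_\infty]]]$. So the simple module
at the extra vertex represents the root vector
\[
\phi^{-1}(\varepsilon_\infty)=[F_{y_1},[F_{y_2},[F_{y_3},F_1]]].
\]

\end{document}
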